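\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{problem}{Problem}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\def\1{\mathbf 1}
\def\R{\mathbb R}
\def\Ai{\mathrm{Ai}}
\def\diag{\mathrm{diag}}
\def\QED{\ {\bf Q.E.D.}\par\medskip}

\begin{document}
\title{Pole-free solutions of the noncommutative Painlev\'e II equation and their connection formul\ae}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bertola and Cafasso attached to every $r\times r$ matrix $C$ a solution of the noncommutative Painlev\'e II equation with Airy asymptotics at $+\infty$, and proved that it has no real poles if $\|C\|\le1$. We replace this hypothesis by a weaker linear matrix inequality. We then find the asymptotics of the solution, with explicit connection formul\ae, along almost every ray of $\R^r$. This is done for every $r$, for every $C$ with $\|C\|\le 1$, and for almost every complex $C$. Asymptotics along rays were previously known for weighted permutation matrices with diagonal square. The growing part of the solution is read off from the Bruhat decomposition of $C$ on $\ker(\1-C^2)$. We also obtain the first two terms of the large gap expansion of the matrix Airy determinant.
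\end{abstract}
\tableofcontents

\section{Introduction and results}

Our aim is to describe the global behaviour, for real variables, of a distinguished family of solutions of the noncommutative Painlev\'e II equation \cite{RR}
\begin{equation}\label{P2}
\mathbf D^2\beta=4(\mathbf s\beta+\beta\mathbf s)+8\beta^3,\qquad \mathbf s=\diag(s_1,\dots,s_r),\qquad \mathbf D=\sum_{j=1}^r\partial_{s_j}.
\end{equation}
The family is due to Bertola and Cafasso, and we begin with their main theorem \cite[Thm.~5.3, Prop.~5.1]{BC}. For each complex matrix $C=[c_{jk}]$ there is a unique solution such that
\begin{equation}\label{plus}
\beta_{jk}=c_{jk}\Ai(s_j+s_k)+O\big(\sqrt S\,e^{-\frac43(2S-2S_0)^{3/2}}\big),\qquad S=\tfrac1r\textstyle\sum s_j\to+\infty,\quad |s_j-S|\le S_0 .
\end{equation}
(The equation is odd, and we choose the sign used in the introduction of \cite{BC}.) Let $\mathcal Ai_{\vec s}$ be the operator on $L^2(\R_+,\mathbb C^r)$ with kernel $[c_{jk}\Ai(x+y+s_j+s_k)]$. Then
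\begin{equation}\label{tau}
\tau(\vec s):=\det(\mathrm{Id}-\mathcal Ai_{\vec s}^2)\qquad\text{satisfies}\qquad \mathbf D^2\ln\tau=-4\,\mathrm{Tr}\,\beta^2 .
\end{equation}
The solution is pole-free on $\R^r$ if $C$ is a contraction, that is $\|C\|\le1$. For Hermitian $C$ this condition is also necessary. The Hermitian criterion was extended to a hierarchy in \cite{Tar}.

Much more is known for $r=1$. The solution is also pole-free for every non-real $c$ \cite{BCI}. At $-\infty$ it grows like $\pm\sqrt{-s}$ if $c=\pm1$ \cite{HM}, while for $-1<c<1$ it oscillates with an explicit amplitude and phase \cite{SA,DZ2}.

For $r>1$ we know of two results at $-\infty$. Liu, Yao and Zhang \cite{LYZ} found the asymptotics along rays when $C$ is a contraction of the form (diagonal)$\times$(permutation) and $C^2$ is diagonal. They pose the removal of this assumption as an open problem, already for $r=2$. Du, Xu and Zhao \cite{DXZ} treated $2\times2$ Hermitian matrices with $\|C\|<1$ in the different regime $s_1-s_2=O(|S|^{-1/2})$, where Painlev\'e V appears. They leave open the case in which one eigenvalue is $\pm1$.

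Our first result enlarges the pole-free class. Write $\Re A=\frac12(A+A^\dagger)$. By Thm.~\ref{thmpole} there are no real poles as soon as
\begin{equation}\label{LMI}
\Re\Omega>0,\qquad -\Re\Omega\le\Re(\Omega C)\le\Re\Omega\qquad\text{for some diagonal matrix }\Omega .
\end{equation}
In particular $\|\Re C\|\le1$ is enough, however large the anti-Hermitian part may be. This leads to a necessary and sufficient condition for all real $2\times 2$ matrices (Cor.~\ref{cor22}).

The main result, Thm.~\ref{main}, concerns the rays
\begin{equation}\label{ray}
\vec s=T\vec a,\qquad T\to+\infty,\qquad a_1<\dots<a_r,\qquad a_j+a_k\ne0\ \text{ for all }j,k .
\end{equation}
The ordering is arranged by relabelling, and the $a_j$ may have either sign. To every contraction $C$ we attach a set $\mathcal H\subset\{1,\dots,r\}$ of cardinality $\dim\ker(\1-C^2)$, an involution $w$ of $\mathcal H$, and unimodular numbers $\varpi_j$. Put $t_{jk}=-s_j-s_k$ and
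\begin{equation}\label{beta0}
\beta^{0}_{jk}=\begin{cases}\varpi_j\sqrt{t_{jk}/2}&\text{if } j\in\mathcal H,\ k=w(j),\ t_{jk}>0,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
For almost every $\vec a$ we prove that
\[
\beta=\beta^0+T^{-1/4}\,(\text{an explicit finite sum of oscillations})+O(T^{-1+3\mu}).
\]
Here $\mu\in[0,\frac12)$ is explicit, and $\mu=0$ if $C$ is Hermitian or real. The same holds, with $\beta^0=0$ and for all rays (\ref{ray}), when $C$ lies in an open set of full measure in $\mathbb C^{r\times r}$. In that case the amplitudes and phases are written in terms of minors of $C$ in Thm.~\ref{thmgen}. The expansion of $\ln\tau$ is Thm.~\ref{thmtau}.

This answers the question of \cite{LYZ}, outside a null set of directions, for every matrix covered by the pole-free theorem of \cite{BC}. We do not treat the exceptional directions, nor the regime in which the differences $s_j-s_k$ stay bounded. We also do not claim that (\ref{LMI}) is necessary in general.

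The proof uses the steepest descent method of Deift and Zhou \cite{DZ1,DZ2}, with their scalar $g$-function, the Airy model, and the parabolic cylinder model of Its \cite{Its}. Triangular factorizations adapted to the order of the exponentials are classical \cite{BeC}. Related formul\ae\ for vector Painlev\'e II systems and their determinants are found in \cite{CC} and, by a WKB computation, in \cite{Sin}. The new ingredient is a triangular congruence (Lemma \ref{normal}). It isolates the degenerate part of the jump matrix, which does not decouple in general, and it preserves the positivity that controls all the remaining minors.

\section{The matrix Airy operator and pole-free solutions}

Rows and columns of $2r\times2r$ matrices are labelled $1,\dots,r,\bar1,\dots,\bar r$. The letters $m,n$ denote labels of either kind, $E_{mn}$ are the matrix units, and $\sigma_1,\sigma_3$ are Pauli matrices. Logarithms and powers are principal unless stated otherwise. Put
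\[
\theta=\frac{i\lambda^3}6\1+i\lambda\mathbf s,\qquad \Theta=\begin{bmatrix}\theta&0\\0&-\theta\end{bmatrix},\qquad
G_+=\begin{bmatrix}\1&C\\0&\1\end{bmatrix},\qquad G_-=\begin{bmatrix}\1&0\\C&\1\end{bmatrix}.
\]
Let $\gamma_+$ run in the upper half-plane from $\infty e^{5i\pi/6}$ to $\infty e^{i\pi/6}$, and let $\gamma_-=-\gamma_+$ run from right to left.

\begin{problem}\label{RHP}
Find $\Xi$, bounded and analytic off $\gamma_+\cup\gamma_-$, such that $\Xi_+=\Xi_-e^{\Theta}G_\pm e^{-\Theta}$ on $\gamma_\pm$ and $\Xi=\1+\Xi_1/\lambda+O(\lambda^{-2})$ at infinity.
\end{problem}

We take the following from \cite[Cor.~2.1, Thms.~3.1, 4.1, 5.3, Cor.~4.1]{BC}. Problem \ref{RHP} has a solution, necessarily unique, if and only if $\tau(\vec s)\neq0$. In that case
\begin{equation}\label{recover}
\beta_{jk}=-i(\Xi_1)_{j\bar k},\qquad \partial_{s_j}\ln\tau=-2i(\Xi_1)_{jj}.
\end{equation}
By (\ref{tau}) every zero of $\tau$ produces a pole of $\beta$. So $\beta$ is pole-free exactly when $\tau$ has no real zeros.

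\begin{theorem}\label{thmpole}
If $C$ satisfies (\ref{LMI}), then $\beta$ is pole-free on $\R^r$.
\end{theorem}

\begin{cor}\label{cor22}
Let $C$ be a real $2\times2$ matrix. Then $\beta$ is pole-free on $\R^2$ if and only if $|c_{11}|\le1$, $|c_{22}|\le1$ and $\det(\1\pm C)\ge0$.
\end{cor}

\noindent{\bf Proof of Thm.~\ref{thmpole}.}
We replace the norm estimate of \cite{BC} by a positivity argument in the spirit of the vanishing lemma \cite{Zhou}. The operator $\mathcal L$ with kernel $\Ai(x+y)$ is a self-adjoint involution of $L^2(\R)$. After a translation, $\mathcal Ai_{\vec s}$ is the compression of $C\otimes\mathcal L$ to $\bigoplus_jL^2(s_j,\infty)$.

If $\tau(\vec s)=0$, this compression has an eigenvector $f$ with eigenvalue $\varepsilon=\pm1$. Since $\Omega$ commutes with the projection onto the subspace, $\langle(\Omega\otimes 1-\varepsilon\,\Omega C\otimes\mathcal L)f,f\rangle=0$. The Hermitian part of this operator is $\Re\Omega\otimes1-\varepsilon\Re(\Omega C)\otimes\mathcal L$. By (\ref{LMI}) it is nonnegative on both eigenspaces of $\mathcal L$, so it annihilates $f$:
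\[
(\Re\Omega)f=\varepsilon\,\Re(\Omega C)\,\mathcal Lf\qquad\text{a.e. on }\R .
\]
The right side is entire, because $f$ is supported on a right half-line. The left side vanishes for $x<\min s_j$. Hence $f=0$, a contradiction.\QED

\noindent{\bf Proof of Cor.~\ref{cor22}.}
Conjugating $C$ by a diagonal matrix changes neither $\tau$ nor the stated conditions. If $c_{12}c_{21}\ge0$ we may therefore take $C$ symmetric, passing to a limit if the product is zero. The conditions then say $\1\pm C\ge0$, which is the criterion of \cite{BC}.

If $c_{12}c_{21}<0$ we may take $c_{21}=-c_{12}$. The conditions reduce to $|c_{jj}|\le1$, and they suffice by Thm.~\ref{thmpole} with $\Omega=\1$. Suppose instead that, say, $|c_{11}|>1$. The scalar determinant with parameter $c_{11}$ has a real zero. This zero is simple by (\ref{tau}), because poles of the scalar equation have residue $\pm\frac12$. So the scalar determinant is negative at some $s_1$. It is the limit of $\tau$ as $s_2\to+\infty$, while $\tau\to1$ as $s_1,s_2\to+\infty$. Being real, $\tau$ must vanish somewhere.\QED

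\begin{remark}\rm
For $r=1$ and $c\notin\R$, one of the choices $\Omega=\pm i\bar c$ satisfies (\ref{LMI}). Thus Thm.~\ref{thmpole} also contains the pole-free statement of \cite{BCI}.
\end{remark}

\section{The jump matrix and its factorizations}

Between the two contours, $\Xi e^{\Theta}$ is the restriction of an entire function $\Psi_0$. Above $\gamma_+$ we have $\Xi e^\Theta=\Psi_0G_+$, and below $\gamma_-$ we have $\Xi e^\Theta=\Psi_0G_-$. Collapsing both contours onto $\R$ gives the jump
\[
J^0=G_-^{-1}G_+=\begin{bmatrix}\1&C\\-C&\1-C^2\end{bmatrix}.
\]

\subsection{A normal form}

Let $\Pi_j$ be the orthogonal projection onto $V_j=\mathrm{span}(e_1,\dots,e_j)$, with $\Pi_0=0$. Set
\begin{equation}\label{djk}
d_{jk}=\det(\1-C\Pi_kC\Pi_j)=d_{kj},\qquad
\nu_{jk}=\frac1{2\pi}\ln\frac{d_{j,k-1}\,d_{j-1,k}}{d_{jk}\,d_{j-1,k-1}} .
\end{equation}

\begin{defn}
The matrix $C$ is {\bf generic} if no $d_{jk}$ vanishes and none of the quotients in (\ref{djk}) is a negative real number. It is {\bf admissible} if it is generic or a contraction.
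\end{defn}

The quotients are rational functions of $C$, equal to $1$ at $C=0$. Hence generic matrices form an open set of full measure.

Let $\mathcal E=\ker(\1-C^2)$ and $\mathcal H=\{j:\mathcal E\cap V_j\ne\mathcal E\cap V_{j-1}\}$. The space $\mathcal E$ has bases $(f_j)_{j\in\mathcal H}$ with $f_j\in e_j+V_{j-1}$, and upper unitriangular changes of basis preserve this form. By the Bruhat decomposition, the matrix of $C|_{\mathcal E}$ in such a basis is $u_1\mathsf m\,u_2$, with $u_1,u_2$ upper unitriangular and a unique monomial matrix $\mathsf m$. Since $C|_{\mathcal E}$ is its own inverse, uniqueness gives $\mathsf m=\mathsf m^{-1}$.

We thus have two bases $(f_j)$, $(g_j)$ of the above form, an involution $w$ of $\mathcal H$, and numbers $p_j\ne0$ such that
\[
Cg_{w(j)}=p_jf_j .\qquad\text{We put}\quad \varpi_j=p_j/|p_j| .
\]
We call $(j,\bar k)$ a {\bf pair} if $j\in\mathcal H$ and $k=w(j)$. Let $Q_f$ be the upper unitriangular matrix whose $j$-th column is $f_j$ for $j\in\mathcal H$ and $e_j$ otherwise. Define $Q_g$ likewise, and put
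\[
Q=\begin{bmatrix}(Q_f^{\dagger})^{-1}&0\\0&Q_g\end{bmatrix},\qquad J=Q^\dagger J^0Q .
\]
For generic $C$ we have $d_{rr}\ne0$, so there are no pairs and $J=J^0$.

\begin{lemma}\label{normal}
Let $C$ be a contraction.
\begin{enumerate}
\item For each pair $(j,\bar k)$, column $\bar k$ of $J$ is $p_je_j$ and row $\bar k$ is $-\bar p_je_j^T$.
\item Let $\hat J$ be $J$ with all these rows and columns $\bar k$ deleted. Then $\Re\hat J>0$.
\end{enumerate}
\end{lemma}
\noindent{\bf Proof of Lemma \ref{normal}.}
Write $C=C_1+iC_2$ with $C_1,C_2$ Hermitian. For a contraction, each of $Cy=\pm y$, $C^\dagger y=\pm y$, $C_1y=\pm y$ is equivalent to $\Re\langle Cy,y\rangle=\pm|y|^2$. Hence $\mathcal E=\ker(\1-C_1^2)$ and $C_2\mathcal E=0$. It follows that
\[
J^0\begin{bmatrix}0\\g_k\end{bmatrix}=p_j\begin{bmatrix}f_j\\0\end{bmatrix}=-(J^0)^\dagger\begin{bmatrix}0\\g_k\end{bmatrix},
\]
and applying $Q^\dagger$ gives the first claim. Next, for any $C$ and $X=(x,y)^T$,
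\begin{equation}\label{ReJ}
\Re\langle J^0X,X\rangle=|x+iC_2y|^2+|y|^2-|C_1y|^2 .
\end{equation}
For a contraction this gives $\Re J^0\ge0$, with kernel $0\oplus\mathcal E$. So $\Re J\ge0$, with kernel spanned by the $e_{\bar k}$, $k\in\mathcal H$. This is the second claim.\QED

Write $J_I$ for the principal submatrix on a set $I$ of labels. By part 1,
\begin{equation}\label{remove}
\det J_I=|p_j|^2\det J_{I\setminus\{j,\bar k\}}\qquad\text{if $I$ contains the pair }(j,\bar k).
\end{equation}
Call $I$ {\bf closed} if, for each pair, $\bar k\in I$ implies $j\in I$.

\begin{lemma}\label{minors}
Let $C$ be a contraction. If $I$ is closed, then $\det J_I\ne0$. If also $m\notin I$ and $I\cup\{m\}$ is closed, then $\det J_{I\cup\{m\}}/\det J_I$ has positive real part.
\end{lemma}
\noindent{\bf Proof of Lemma \ref{minors}.}
Principal submatrices of $\hat J$ are invertible, and their inverses have positive definite Hermitian part. Hence $\det\hat J_{I'\cup\{n\}}/\det\hat J_{I'}$, which is the reciprocal of a diagonal entry of such an inverse, has positive real part. Now remove all complete pairs by (\ref{remove}). Then $\det J_I$ becomes a positive multiple of a principal minor of $\hat J$. The quotient in the statement becomes a quotient of the above type, or $|p_j|^2$ divided by one.\QED

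For generic $C$ we use instead the following identity, obtained by eliminating the identity block:
\begin{equation}\label{Jd}
\det J^0_{\{j+1,\dots,r,\bar1,\dots,\bar k\}}=d_{jk}.
\end{equation}
If $\|\Re C\|<1$, then $\Re J^0>0$ by (\ref{ReJ}). Each quotient in (\ref{djk}) is then a ratio of two numbers with positive real part, so all such $C$ are generic.

\subsection{Phases, velocities and crossings}

From now on $C$ is admissible and $\vec a$ is fixed as in (\ref{ray}). Put $\lambda=\sqrt T z$ and $N=T^{3/2}$.

A pair $(j,\bar k)$ with $a_j+a_k<0$ is called a {\bf band}. Labels belonging to no band are {\bf free}. For free labels we put $b_m=0$ and
\[
\phi_j=\tfrac16z^3+a_jz,\qquad \phi_{\bar k}=-\tfrac16z^3-a_kz .
\]
For a band we put $b_j=b_{\bar k}=b=\sqrt{-2(a_j+a_k)}$ and
\[
\phi_j=\tfrac12(a_j-a_k)z+\tfrac16(z^2-b^2)^{3/2},\qquad \phi_{\bar k}=\tfrac12(a_j-a_k)z-\tfrac16(z^2-b^2)^{3/2},
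\]
where $\sqrt{z^2-b^2}\sim z$ is cut along $[-b,b]$. With $\phi=\diag(\phi_m)$ we have
\begin{equation}\label{phiinf}
iN\phi(z)-\Theta(\sqrt Tz)=\frac{iN}{16z}\diag(b_1^4,\dots,b_r^4,-b_{\bar1}^4,\dots,-b_{\bar r}^4)+O(z^{-3}),\qquad z\to\infty .
\end{equation}

A label is {\bf active} at $x\in\R$ if $|x|\ge b_m$. Its {\bf velocity} is then $v_m(x)=\phi_m'(x)$, which is real and even in $x$. For a band and $|x|<b$ we set
\[
v_{\bar k}(x)=+\infty,\qquad v_j(x)=-\infty .
\]
The next lemma explains this convention.

\begin{lemma}\label{sign}
Suppose $v_m>v_n$ on a real neighbourhood of $x_0$. Then $\pm\Im(\phi_m-\phi_n)(z)>0$ for $z$ near $x_0$ with $\pm\Im z>0$. If $m$ or $n$ is inactive at $x_0$, this quantity is bounded away from zero there.
\end{lemma}
\noindent{\bf Proof of Lemma \ref{sign}.}
The number $\Im\phi_m(x+i0)$ is positive, zero or negative according as $v_m(x)$ is $+\infty$, finite or $-\infty$. By continuity this settles the inactive case. Otherwise write
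\[
\Im(\phi_m-\phi_n)(x+iy)=\Im(\phi_m-\phi_n)(x+i0)+\int_0^y\Re(\phi_m'-\phi_n')(x+iy')\,dy' .
\]
The first term is nonnegative and the integrand is positive near $x_0$. The lower half-plane follows by reflection.\QED

\begin{defn}
The direction $\vec a$ is {\bf regular} if at no real point three active labels have the same velocity.
\end{defn}

\begin{lemma}\label{regular}
If there are no bands, every direction (\ref{ray}) is regular. In general almost every direction is regular. If $m\ne n$, $|x|>\max(b_m,b_n)$ and $v_m(x)=v_n(x)$, then $v_m'(x)\ne v_n'(x)$, and there are finitely many such $x$.
\end{lemma}
\noindent{\bf Proof of Lemma \ref{regular}.}
Two free labels of the same kind (barred or unbarred) never have equal velocities. This gives the first claim. At $x=0$ only free labels are active, and their velocities are distinct by (\ref{ray}).

For $|x|>b_m$ we compute
\[
v_m'(x)^2=x^2+\frac{b_m^4}{4(x^2-b_m^2)},
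\]
which is strictly increasing in $b_m$. Moreover $xv_m'(x)$ is positive for unbarred labels and negative for barred ones. So $v_m'(x)=v_n'(x)$ forces $m,n$ to be of the same kind, with $b_m=b_n$. If also $v_m(x)=v_n(x)$, then $m=n$, because the $a_j$ are distinct. The coincidence points are therefore isolated. They form a semialgebraic set, hence a finite one.

In the $(x,v)$-plane each free label traces a parabola, and each band traces the curve
\[
\big(v-\tfrac12(a_j-a_k)\big)^2=\tfrac14x^2(x^2+2a_j+2a_k),\qquad |x|\ge b,
\]
with two tips at $x=\pm b$. Group each curve with its mirror image under $v\mapsto-v$. Different groups depend on disjoint sets of the parameters $a_j$. Two distinct curves of one group meet only on $v=0$, and not at a tip.

If $\vec a$ is not regular, then three curves are concurrent, or one curve passes through a tip of another. In both cases some curve passes through one of finitely many points with $x\ne0$, and these points are determined by the parameters of the other groups. This is a nontrivial polynomial condition on the parameters of that curve. By Fubini's theorem it holds only on a null set.\QED

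Assume from now on that $\vec a$ is regular. A {\bf crossing} is a triple $(x,m,n)$ with
\[
|x|>\max(b_m,b_n),\qquad v_m(x)=v_n(x),\qquad \omega:=v_m'(x)-v_n'(x)>0 .
\]
Then $(-x,n,m)$ is also a crossing. The {\bf special points} are the crossing points, the band ends $\pm b$, and the origin.

For non-special $x$ and active $m$, let $I$ be the set of active labels faster than $m$. Define the {\bf pivot}
\[
\kappa_m(x)=\det J_{I\cup\{m\}}/\det J_I .
\]
An active pair satisfies $v_j\ge v_{\bar k}$, with equality only at band ends. So all sets of labels used here and below are closed. Their minors are nonzero by Lemma \ref{minors}, or by (\ref{Jd}) in the generic case.

At a crossing, let $I$ consist of the active labels faster than $m$ and $n$. Let $B$ be the $2\times2$ Schur complement of $J_I$ in $J_{I\cup\{m,n\}}$. The pivots $(\kappa_m,\kappa_n)$ equal $(B_{mm},\det B/B_{mm})$ to the right of $x$, and $(\det B/B_{nn},B_{nn})$ to the left. Therefore
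\begin{equation}\label{nu}
\frac{\kappa_m(x-0)}{\kappa_m(x+0)}=\frac{\kappa_n(x+0)}{\kappa_n(x-0)}=\frac{\det B}{B_{mm}B_{nn}}=:e^{2\pi\nu},\qquad |\Im\nu|<\tfrac12 .
\end{equation}
Such a $\nu$ exists. For a contraction the quotient is a ratio of two numbers with positive real part. For generic $C$ it is one of the quotients in (\ref{djk}), by (\ref{Jd}).

Let $\mu<\frac12$ be the largest $|\Im\nu|$ over all crossings, and $\mu=0$ if there are none. If $C$ is Hermitian, $J^\dagger$ is conjugate to $J$ by $\diag(\1,-\1)$. If $C$ is real, $J$ can be taken real. In both cases the principal minors are real, so $\mu=0$.

\subsection{Triangular factorizations}

Let $\mathcal U_x$ be the group of matrices $\1+\sum u_{mn}E_{mn}$, where the sum is over $v_m(x)>v_n(x)$. For non-special $x$, let $W(x)$ be the block diagonal matrix with entry $\kappa_m(x)$ for each active label, and with block $\left[\begin{smallmatrix}0&p_j\\-\bar p_j&0\end{smallmatrix}\right]$ for each inactive band.

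\begin{prop}\label{factor}
\begin{enumerate}
\item On each interval of non-special points, $J=LWU$ with constant matrices $U,L^T\in\mathcal U_x$. On the unbounded intervals $W=\1$, $U=G_+Q$ and $L=Q^\dagger G_-^{-1}$.
\item At a special point $x_0$ we have $J=L_0\mathbf BU_0$, where $U_0,L_0^T\in\mathcal U_x$ for all $x$ in a neighbourhood of $x_0$. The matrix $\mathbf B$ is block diagonal. It has the block $B$ for each crossing at $x_0$, and a block $\left[\begin{smallmatrix}\kappa&p_j\\-\bar p_j&0\end{smallmatrix}\right]$ with $\kappa\ne0$ for each band ending at $x_0$. Its other blocks are those of $W$.
\item On each interval adjacent to $x_0$ we have $\mathbf B=B_-WB_+$, with block diagonal $B_+,B_-^T\in\mathcal U_x$. The matrices $Y_+=B_+U_0U^{-1}\in\mathcal U_x$ and $Y_-=(L_0B_-)^{-1}L\in\mathcal U_x^T$ have no off-diagonal entry whose two labels are active.
\end{enumerate}
\end{prop}
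\noindent{\bf Proof of Prop.~\ref{factor}.}
Fix any real $x_0$. For each band inactive at $x_0$, use column $\bar k$ to clear the rest of row $j$, and row $\bar k$ to clear the rest of column $j$. By Lemma \ref{normal} no other entry changes. The resulting right factor has off-diagonal entries only at places $(\bar k,n)$, where $n$ is not the barred label of any pair. So it lies in $\mathcal U_x$ for $x$ near $x_0$, and the same holds for the transposed left factor.

Next apply block Gaussian elimination to the active labels, in order of decreasing velocity at $x_0$. Labels of equal velocity form one block. The leading minors are nonzero, as noted above.

For non-special $x_0$ this proves part 1, since the construction depends only on the order of the velocities. For large $|x|$ that order is $r,\dots,1,\bar1,\dots,\bar r$. The stated $U$ and $L^T$ are unitriangular for it, and the Gauss factorization is unique.

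For part 2 it remains to examine a band $(j,\bar k)$ ending at $x_0$, whose velocities are infinite on one side of $x_0$. Row and column $\bar k$ are unchanged until this block is eliminated. Hence the block has the stated form, and $U_0$ has no off-diagonal entry in column $\bar k$. The inverse of the block has zero $(j,j)$ entry, and row $\bar k$ vanishes outside the block. Hence $U_0$ has no off-diagonal entry in row $j$ either. Thus $U_0\in\mathcal U_x$ also where $v_j=-\infty$ and $v_{\bar k}=+\infty$. The argument for $L_0^T$ is the same.

For part 3, apply Gauss factorization to each $2\times2$ block whose labels are active on the interval. On the inner side of a band end use instead
\[
\begin{bmatrix}\kappa&p_j\\-\bar p_j&0\end{bmatrix}=\begin{bmatrix}0&p_j\\-\bar p_j&0\end{bmatrix}\begin{bmatrix}1&0\\\kappa/p_j&1\end{bmatrix}.
\]
The middle factor is $W$, because by (\ref{remove}) complete pairs do not affect pivots. Comparing the two factorizations of $J$ gives $Y_-=WY_+W^{-1}$. The active submatrices of $Y_\pm$ are therefore both upper and lower unitriangular, so they equal $\1$.\QED

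\section{Steepest descent and the connection formula}

\subsection{The outer parametrix and the main theorem}

For each crossing $(x,m,n)$ with $x>0$ put $\nu_m(x)=\nu$ and $\nu_n(x)=-\nu$. In all other cases $\nu_m(x)=0$. Let $u(z)=z+\sqrt{z^2-b_m^2}$, so that $u=2z$ for a free label. Define the finite product
\begin{equation}\label{delta}
\delta_m(z)=\prod_{x>b_m}\left(\frac{u(z)+u(x)}{u(z)-u(x)}\right)^{i\nu_m(x)}\left(\frac{u(z)u(x)+b_m^2}{u(z)u(x)-b_m^2}\right)^{i\nu_{m'}(x)} .
\end{equation}
Here $m'$ is the other label of the band of $m$. The second factor is omitted if $m$ is free. Let $M(z)$ be block diagonal, with entry $1$ for each free label, and with the following block for each band:
\[
\frac12\begin{bmatrix}\chi+\chi^{-1}&-i\varpi_j(\chi-\chi^{-1})\\ i\bar\varpi_j(\chi-\chi^{-1})&\chi+\chi^{-1}\end{bmatrix},\qquad \chi=\Big(\frac{z-b}{z+b}\Big)^{1/4}.
\]

\begin{lemma}\label{outer}
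Let $\delta=\diag(\delta_m)$ and $F=M\delta e^{iN\phi}$. Then $F$ is analytic and invertible off $\R$, and $M\delta\to\1$ at infinity. At non-special points $F_+=F_-W$.
\end{lemma}
\noindent{\bf Proof of Lemma \ref{outer}.}
Only the jump needs proof. At a real $z$ with $|z|>b_m$, formula (\ref{delta}) gives
\[
\delta_{m,+}/\delta_{m,-}=\exp\Big(2\pi\sum_{x>|z|}\nu_m(x)\Big).
\]
This is $\kappa_m(z)$. Indeed $\kappa_m$ is even, equals $1$ near infinity, and changes only at crossings involving $m$, according to (\ref{nu}).

For a band and $-b<z<b$ we have $u_+u_-=b^2$, and hence
\[
\frac{u_\pm+u(x)}{u_\pm-u(x)}=-\frac{u_\mp u(x)+b^2}{u_\mp u(x)-b^2}.
\]
The fraction on the right has positive real part. The one on the left has imaginary part of sign $\mp$. Their logarithms therefore differ by $\mp i\pi$, which gives
\[
\delta_{j,+}=\varrho\,\delta_{\bar k,-},\qquad \delta_{\bar k,+}=\varrho\,\delta_{j,-},\qquad \varrho=\exp\Big(\pi\sum_{x>b}\big(\nu_j(x)+\nu_{\bar k}(x)\big)\Big).
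\]
Bands occur only for contractions, whose pivots lie in the right half-plane. So the logarithms telescope, and $2\pi\sum_x\nu_m(x)=\ln\kappa_m(b+0)$. By (\ref{remove}), $\kappa_j\kappa_{\bar k}=|p_j|^2$ at $b+0$. Hence $\varrho=|p_j|$.

On the band we also have $M_+=M_-\left[\begin{smallmatrix}0&\varpi_j\\-\bar\varpi_j&0\end{smallmatrix}\right]$ and $\phi_{j,\pm}=\phi_{\bar k,\mp}$. Together these give the required block of $W$.\QED

To a crossing $c=(x,m,n)$, with its data $\omega$, $B$, $\nu$, we attach
\begin{gather}
\xi_+=\frac{B_{mn}}{B_{mm}},\qquad \xi_-=\frac{B_{nm}B_{mm}}{\det B},\qquad h_\pm=\frac{e^{\pi\nu/2\pm i\pi/4}}{\sqrt{2\pi}}\,\Gamma(1\mp i\nu)\,\xi_\pm,\notag\\
\Lambda=(N\omega)^{i\nu}\,e^{iN(\phi_m(x)-\phi_n(x))}\,\lim_{t\downarrow0}t^{2i\nu}\frac{\delta_{m,+}(x+t)}{\delta_{n,+}(x+t)},\notag\\
Z_c=\omega^{-1/2}\,M(x)\big(h_+\Lambda E_{mn}+h_-\Lambda^{-1}E_{nm}\big)M(x)^{-1}.\label{Z}
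\end{gather}
The limit just removes the two singular factors coming from (\ref{delta}). Only the blocks of $M$ containing $m$ and $n$ enter (\ref{Z}), and they are analytic at $x$. The dependence on $T$ is confined to the first two factors of $\Lambda$.

\begin{theorem}\label{main}
Let $C$ be any contraction or any generic complex matrix, and let $\vec a$ be a regular direction. Then $\tau(T\vec a)\ne0$ for large $T$. As $T\to+\infty$,
\begin{equation}\label{mainf}
\beta_{jk}(T\vec a)=\beta^0_{jk}+T^{-1/4}\sum_{\text{crossings }c}(Z_c)_{j\bar k}+O(T^{-1+3\mu}),
\end{equation}
with $\beta^0$ as in (\ref{beta0}). Here $0\le\mu<\frac12$ and $Z_c=O(T^{3\mu/2})$. If $C$ is Hermitian or real, then $\mu=0$.
\end{theorem}

\subsection{Local parametrices}

Surround the special points by disjoint discs of a small fixed radius $\epsilon$, and fix $0<\eta<\epsilon/4$. On the circle around $x_0$ define
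\[
\mathsf S=\begin{cases}B_+,&0<\Im z<\eta,\\ B_-^{-1},&-\eta<\Im z<0,\\ \1,&|\Im z|>\eta,\end{cases}
\]
where $B_\pm$ belong to the adjacent interval on the same side of $x_0$ as $z$.

\begin{lemma}\label{local}
In the disc around $x_0$ there is a matrix $H$, analytic off $\R$, such that $FH$ and its inverse are bounded in $z$ and $(FH)_+=(FH)_-\mathbf B$. Uniformly on the circle,
\begin{equation}\label{match}
FH\mathsf S^{-1}F^{-1}=\1+\sum_{c\text{ at }x_0}\frac{K_c(z)}{z-x_0}+O(N^{-1+\mu}).
\end{equation}
Each $K_c$ is analytic in the disc, is $O(N^{-1/2+\mu})$, and satisfies $K_c(x_0)=iN^{-1/2}Z_c$.
\end{lemma}
\noindent{\bf Proof of Lemma \ref{local}.}
We take $H$ block diagonal, equal to the identity on the blocks that $\mathbf B$ shares with $W$. On each remaining block we put
\[
H=\Delta_\pm^{-1}P^\infty(\zeta)^{-1}P(\zeta)\Delta_\pm,\qquad \pm\Im z>0,
\]
with the following choices. We write $\mathsf S'=\Delta_\pm\mathsf S\Delta_\pm^{-1}$ on that block. The contributions of different blocks to (\ref{match}) simply add.

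\medskip\noindent{\bf Crossings.}
Define a conformal coordinate by
\[
\tfrac12\zeta^2=N\big[(\phi_m-\phi_n)(z)-(\phi_m-\phi_n)(x_0)\big],\qquad \zeta'(x_0)=\sqrt{N\omega}.
\]
Put $\Delta_+=\1$, $\Delta_-=\diag(B_{mm},\det B/B_{mm})^{-1}$ and $P^\infty=\zeta^{-i\nu\sigma_3}e^{i\zeta^2\sigma_3/4}$. By (\ref{nu}), (\ref{delta}) and Lemma \ref{outer},
\[
\diag(\delta_me^{iN\phi_m},\delta_ne^{iN\phi_n})=A(z)P^\infty(\zeta)\Delta_\pm ,
\]
where $A=\diag(A_m,A_n)$ is analytic and invertible in the disc. In the upper half of the disc,
\[
A_m/A_n=\zeta^{2i\nu}(\delta_m/\delta_n)\,e^{iN(\phi_m-\phi_n)(x_0)} .
\]
Thus $(A_m/A_n)^{\pm1}=O(N^\mu)$, and $A_m/A_n=\Lambda$ at $x_0$.

For $P$ we take the parabolic cylinder model \cite{Its,DZ1} in the form
\[
P=\begin{bmatrix}\alpha^{i\nu}D_{-i\nu}(\alpha\zeta)& ih_+\tilde\alpha^{1-i\nu}D_{i\nu-1}(\tilde\alpha\zeta)\\ ih_-\alpha^{1+i\nu}D_{-i\nu-1}(\alpha\zeta)&\tilde\alpha^{-i\nu}D_{i\nu}(\tilde\alpha\zeta)\end{bmatrix}.
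\]
Here $(\alpha,\tilde\alpha)=(e^{-i\pi/4},e^{-3i\pi/4})$ for $\Im\zeta>0$, and $(\alpha,\tilde\alpha)=(e^{3i\pi/4},e^{i\pi/4})$ for $\Im\zeta<0$. We have $1+\xi_+\xi_-=e^{-2\pi\nu}$, and \cite[\S12.2]{DLMF}
\[
D_a(t)=e^{\mp i\pi a}D_a(-t)+\frac{\sqrt{2\pi}}{\Gamma(-a)}e^{\mp i\pi(a+1)/2}D_{-a-1}(\pm it).
\]
These give
\[
P_+=P_-\begin{bmatrix}1&\xi_+\\\xi_-&1+\xi_+\xi_-\end{bmatrix}=P_-\Delta_-B\Delta_+^{-1}.
\]
Columns $m,n$ of $FH$ are those of $MAP\Delta_\pm$, so they are bounded and have the required jump.

On each arc of the circle, $P\mathsf S'^{-1}$ is given by the same formula as $P$. The arguments of $\alpha,\tilde\alpha$ are then shifted by multiples of $\pi$, so that $\alpha\zeta$ and $\tilde\alpha\zeta$ lie in a closed subsector of $|\arg t|<3\pi/4$. In such a sector $D_a(t)=t^ae^{-t^2/4}(1+O(t^{-2}))$. Hence $\det P=1$ and
\[
P\,\mathsf S'^{-1}(P^\infty)^{-1}=\1+\frac i\zeta(h_+E_{mn}+h_-E_{nm})+O(\zeta^{-2}).
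\]
Conjugation by $MA$ gives (\ref{match}) for this block, with
\[
K_c=i\,\frac{z-x_0}{\zeta}\,MA(h_+E_{mn}+h_-E_{nm})A^{-1}M^{-1}.
\]

\medskip\noindent{\bf Band ends.}
Let $x_0=b$. Put $\zeta=(N/4)^{2/3}(z^2-b^2)$, $\Delta_+=\diag(\kappa,p_j)$ and $\Delta_-=\diag(1,\kappa/\bar p_j)$. On this block $\Delta_-\mathbf B\Delta_+^{-1}=\left[\begin{smallmatrix}1&1\\-1&0\end{smallmatrix}\right]$. Also $\Delta_-W\Delta_+^{-1}$ equals $\1$ for $\zeta>0$ and $\left[\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right]$ for $\zeta<0$.

Let $\varphi_\pm(\zeta)=e^{\mp i\pi/3}\Ai(e^{\mp i\pi/3}\zeta)$, so that $\varphi_++\varphi_-=\Ai(-\zeta)$. Take
\[
P=\begin{bmatrix}\varphi_+&\varphi_-\\\varphi_+'&\varphi_-'\end{bmatrix}\cdot
\begin{cases}\left[\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right],&\Im\zeta>0,\\[3pt] \left[\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right],&\Im\zeta<0,\end{cases}
\qquad
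P^\infty=\frac{\zeta^{-\sigma_3/4}}{2\sqrt\pi}\begin{bmatrix}1&1\\i&-i\end{bmatrix}e^{i(\frac23\zeta^{3/2}-\frac\pi4)\sigma_3}.
\]
The jumps of $P$ and $P^\infty$ are $\Delta_-\mathbf B\Delta_+^{-1}$ and $\Delta_-W\Delta_+^{-1}$ respectively. So on this block $F\Delta_\pm^{-1}(P^\infty)^{-1}$ has no jump. It is $O(|z-b|^{-1/2})$, hence analytic. This gives the jump and the boundedness of $FH$.

The asymptotics of $\Ai$ and $\Ai'$ \cite[\S9.7]{DLMF} give $\det P=\det P^\infty$ and, on the circle,
\[
e^{\frac{2i}3\zeta^{3/2}\sigma_3}(P^\infty)^{-1}P\,\mathsf S'^{-1}e^{-\frac{2i}3\zeta^{3/2}\sigma_3}=\1+O(\zeta^{-3/2}).
\]
Near the negative axis the factor $\mathsf S'$ contributes only an exponentially small term. Since $(M\delta)^{\pm1}$ is bounded on the circle, this block contributes $O(N^{-1})$ to (\ref{match}).

At $x_0=-b$ we use the same $\zeta$ and $\Delta_\pm$, with $P\sigma_1$ and $P^\infty\sigma_1$ in place of $P$ and $P^\infty$. Now $\zeta$ exchanges the half-planes, and $\frac23\zeta^{3/2}=-\frac N6(z^2-b^2)^{3/2}$. Both jump matrices are invariant under $X\mapsto\sigma_1X^{-1}\sigma_1$, so the same verification applies.

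Finally, $\det H=1$, and $\det F$ is bounded away from zero in the disc because the singular factors of $\delta_m\delta_n$ cancel. So $(FH)^{-1}$ is bounded too.\QED

\subsection{Proof of Theorem \ref{main}}

\noindent{\bf Contours.}
Fix a large $X$. Take the segments $\Im z=\pm\eta$, $|\Re z|\le X$, and continue them to infinity by four rays at angle $\pi/6$ with the real axis. We use these two curves as the rescaled $\gamma_\pm$, and call the region between them the lens. Let $\Sigma$ consist of the circles, oriented clockwise, and of the parts of the two curves outside the discs.

Define $\Phi$ as follows, where $L,U$ belong to the interval containing $\Re z$:
\[
\begin{array}{l|cc}
&\Im z>0&\Im z<0\\\hline
\text{in a disc}&FHU_0&FHL_0^{-1}\\
\text{in the lens, outside the discs}&FU&FL^{-1}\\
\text{elsewhere}&F&F
\end{array}
\]
By Prop.~\ref{factor} and Lemmas \ref{outer} and \ref{local}, $\Phi_+=\Phi_-J$ on $\R$. On $\Sigma$ put $\1+V=\Phi_-\Phi_+^{-1}$.

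\medskip\noindent{\bf Estimates.}
On the boundary of the lens, $(\1+V)^{\pm1}$ is $FUF^{-1}$ or $FL^{-1}F^{-1}$. Suppose $v_m>v_n$ near infinity. Then $\phi_m'-\phi_n'$ is $z^2+O(1)$, or a positive constant plus $O(z^{-2})$. So for large $X$, the function $\Im(\phi_m-\phi_n)$ increases at least linearly along the upper rays. The lower rays are symmetric.

Once $\epsilon$ and $X$ are fixed, Lemma \ref{sign} and compactness let us choose $\eta$ so small that all exponentials on the horizontal parts decay. Thus $V=O(e^{-c_0N(1+|z|)})$ on the boundary of the lens, for some $c_0>0$.

On a circle,
\[
\1+V=(FH\mathsf S^{-1}F^{-1})(FYF^{-1}).
\]
Here $Y=Y_\pm$ on the arcs inside the lens, $Y=U_0$ for $\Im z>\eta$, and $Y=L_0^{-1}$ for $\Im z<-\eta$. The second factor is $\1+O(e^{-c_0N})$. For $|\Im z|\ge\eta$ this follows from Prop.~\ref{factor}(2) and the first claim of Lemma \ref{sign}, since $\epsilon$ is small. Inside the lens it follows from Prop.~\ref{factor}(3) and the second claim.

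Hence $\1+V$ has the expansion (\ref{match}) on the circles, and $V=O(N^{-1/2+\mu})$ in $L^1\cap L^2\cap L^\infty(\Sigma)$.

Since $\mu<\frac12$, the small norm theorem \cite[Ch.~8]{FIKN} applies for large $N$. The problem $R_+=R_-(\1+V)$ on $\Sigma$ has a solution $R=\1+R_1/z+O(z^{-2})$, and $\|R_--\1\|_{L^2}=O(\|V\|_{L^2})$. Computing residues,
\begin{equation}\label{R1}
R_1=-\frac1{2\pi i}\int_\Sigma R_-V\,dz=iN^{-1/2}\sum_cZ_c+O(N^{-1+2\mu}).
\end{equation}

\medskip\noindent{\bf Reconstruction.}
The function $R\Phi$ jumps only on $\R$, by $J=Q^\dagger G_-^{-1}G_+Q$. So there is an entire function $\Psi_0$ such that $R\Phi=\Psi_0G_+Q$ in the upper half-plane and $R\Phi=\Psi_0G_-(Q^\dagger)^{-1}$ in the lower one. Define $\Xi$ as $\Psi_0e^{-\Theta}$ in the lens, $\Psi_0G_+e^{-\Theta}$ above it, and $\Psi_0G_-e^{-\Theta}$ below it. It has the jumps of Problem \ref{RHP}.

By Prop.~\ref{factor}(1), for large $z$ in the lens,
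\[
\Xi=RM\delta\,e^{iN\phi-\Theta}.
\]
Above and below the lens there is an extra right factor, $e^{\Theta}Q^{-1}e^{-\Theta}$ or $e^\Theta Q^\dagger e^{-\Theta}$ respectively. It tends to $\1$ exponentially as $z\to\infty$, by the triangular form of $Q$ and the ordering $a_1<\dots<a_r$. Thus $\Xi$ solves Problem \ref{RHP}, and $\tau\neq0$.

Write $M=\1+M_1/z+\dots$ and $\delta_m=1+i\rho_m/z+\dots$. By (\ref{phiinf}),
\begin{equation}\label{Xi1}
T^{-1/2}\Xi_1=R_1+M_1+i\,\diag(\rho_m)+\frac{iN}{16}\diag(b_1^4,\dots,b_r^4,-b_{\bar1}^4,\dots,-b_{\bar r}^4).
\end{equation}
The entry $(M_1)_{j\bar k}$ is $i\varpi_jb/2$ for a band, and zero otherwise. Also $\sqrt T\,b/2=\sqrt{t_{jk}/2}$. Inserting (\ref{R1}) and (\ref{Xi1}) in (\ref{recover}) gives (\ref{mainf}).\QED

\section{Applications: explicit formul\ae\ and Fredholm determinants}

When there are no bands, each entry of $\beta$ carries a single frequency to leading order.

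\begin{theorem}\label{thmgen}
Let $C$ be generic, for instance $\|\Re C\|<1$, and let $\vec s$ run along any ray (\ref{ray}). If $t_{jk}<0$, then $\beta_{jk}=O(T^{-1+3\mu})$. If $t_{jk}>0$, then
\[
\beta_{jk}=\frac{q_{jk}}{2\sqrt\pi\,t_{jk}^{1/4}}\Big[\Gamma(1+i\nu_{jk})e^{i\psi_{jk}}+\Gamma(1-i\nu_{jk})e^{-i\psi_{jk}}\Big]+O(T^{-1+3\mu}),
\]
where $\nu_{jk}$ is given by (\ref{djk}) and
\begin{align*}
q_{jk}&=\big[(\1-C\Pi_{k-1}C\Pi_j)^{-1}C\big]_{jk}\,\exp\pi\Big(\tfrac12\nu_{jk}-\sum_{l<k}\nu_{jl}+\sum_{l<j}\nu_{lk}\Big),\\
\psi_{jk}&=\tfrac23t_{jk}^{3/2}-\tfrac\pi4-\nu_{jk}\ln\big(8t_{jk}^{3/2}\big)
-\sum_{l\ne k}\nu_{jl}\ln\left|\frac{\sqrt{t_{jk}}+\sqrt{t_{jl}}}{\sqrt{t_{jk}}-\sqrt{t_{jl}}}\right|
-\sum_{l\ne j}\nu_{lk}\ln\left|\frac{\sqrt{t_{jk}}+\sqrt{t_{lk}}}{\sqrt{t_{jk}}-\sqrt{t_{lk}}}\right| .
\end{align*}
The last two sums are restricted to $t_{jl}>0$ and $t_{lk}>0$ respectively.
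\end{theorem}

\begin{theorem}\label{thmtau}
Under the hypotheses of Thm.~\ref{main}, any continuous branch of $\ln\tau$ along the ray satisfies
\[
\ln\tau(T\vec a)=-\frac1{12}\sum_{\text{bands }(j,\bar k)}t_{jk}^3+\frac43T^{3/2}\sum_{j=1}^ra_j\rho_j+O(T^{3\mu}+\ln T),
\]
where
\[
\rho_j=\sum_{x>b_j}\Big[\nu_j(x)\big(x+\sqrt{x^2-b_j^2}\big)+\nu_{j'}(x)\big(x-\sqrt{x^2-b_j^2}\big)\Big],
\]
and the second summand is absent for free $j$. For generic $C$ this reads
\[
\ln\tau=-\frac43\sum_{j,k:\ t_{jk}>0}\nu_{jk}\,t_{jk}^{3/2}+O(T^{3\mu}+\ln T).
\]
\end{theorem}

\noindent{\bf Proof of Thm.~\ref{thmgen}.}
Here $M=\1$. The crossings are $(x_{jk},j,\bar k)$ and $(-x_{jk},\bar k,j)$ with $a_j+a_k<0$, where $x_{jk}=\sqrt{-a_j-a_k}$. For both of them $\omega=2x_{jk}$ and $I=\{j+1,\dots,r,\bar1,\dots,\overline{k-1}\}$. So $\nu=\nu_{jk}$ by (\ref{Jd}).

Eliminating the labels $j+1,\dots,r$ replaces the block $\1-C^2$ by $\1-C\Pi_jC$. Eliminating $\bar1,\dots,\overline{k-1}$ then gives
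\[
B_{j\bar k}=\big[C+C\Pi_{k-1}(\1-\Pi_{k-1}C\Pi_jC\Pi_{k-1})^{-1}\Pi_{k-1}C\Pi_jC\big]_{jk}=\big[(\1-C\Pi_{k-1}C\Pi_j)^{-1}C\big]_{jk}.
\]
Formula (\ref{delta}) becomes
\[
\delta_j=\prod_l\Big(\frac{z+x_{jl}}{z-x_{jl}}\Big)^{i\nu_{jl}},\qquad \delta_{\bar k}=\prod_l\Big(\frac{z+x_{lk}}{z-x_{lk}}\Big)^{-i\nu_{lk}},
\]
and $x_{jl}>x_{jk}$ exactly when $l<k$. Put $\sigma=\sum_{l<k}\nu_{jl}$ and $\sigma'=\sum_{l<j}\nu_{lk}$, so that $B_{jj}=\kappa_j(x_{jk}+0)=e^{2\pi\sigma}$. We find
\[
\begin{array}{lll}
\text{at }x_{jk}:&\xi_+=B_{j\bar k}e^{-2\pi\sigma},&\Lambda=e^{\pi(\sigma+\sigma')}e^{-i(\psi_{jk}+\pi/4)},\\[3pt]
\text{at }-x_{jk}:&\xi_-=B_{j\bar k}e^{-2\pi(\sigma+\nu)},&\Lambda^{-1}=e^{\pi(\sigma+\sigma'+2\nu)}e^{i(\psi_{jk}+\pi/4)}.
\end{array}
\]
No other crossing contributes to the entry $(j,\bar k)$. Substitution in (\ref{mainf}) gives the result.\QED

\noindent{\bf Proof of Thm.~\ref{thmtau}.}
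The value of $\rho_j$ follows by expanding (\ref{delta}) at infinity. The matrix $M_1$ has zero diagonal. So does each $Z_c$, because the two labels of a crossing lie in different blocks of $M$. By (\ref{recover}), (\ref{R1}) and (\ref{Xi1}),
\[
\frac{d}{dT}\ln\tau(T\vec a)=\sum_{j=1}^ra_j\Big(\frac{b_j^4}8T^2+2\rho_j\sqrt T\Big)+O(T^{-1+3\mu}).
\]
Since $w$ is an involution, $\sum_ja_jb_j^4=2\sum_{\text{bands}}(a_j+a_k)^3$. Integration gives the first formula. For generic $C$ we have $\rho_j=2\sum_k\nu_{jk}x_{jk}$, and the symmetry $\nu_{jk}=\nu_{kj}$ gives the second.\QED

\begin{remark}\rm
For $r=1$ and $-1<c<1$ we have $\nu_{11}=-\frac1{2\pi}\ln(1-c^2)$, and Thm.~\ref{thmgen} is the connection formula of \cite{SA}. For $c=\pm1$, Thms.~\ref{main} and \ref{thmtau} give $\beta=\pm\sqrt{-s}+O(|s|^{-1})$ and $\ln\tau\sim-|2s|^3/12$.
\end{remark}

\begin{example}\rm
Let $C$ be the orthogonal projection onto a line in $\mathbb C^2$ other than $\mathbb Ce_1$. Then $\mathcal H=\{2\}$ and $\varpi_2=1$. A direction $a_1<a_2<0$ is regular unless $a_1=2a_2$. Along regular directions,
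\[
\beta=\begin{bmatrix}0&0\\0&\sqrt{-s_2}\end{bmatrix}+O(T^{-1/4}),\qquad \ln\tau=-\tfrac23|s_2|^3+O(T^{3/2}).
\]
Next let $C=\left[\begin{smallmatrix}\cos\vartheta&\sin\vartheta\\\sin\vartheta&-\cos\vartheta\end{smallmatrix}\right]$ with $0<\vartheta<\pi$. Then $w$ is the transposition and $\varpi_1=\varpi_2=1$. Along regular directions with $a_1+a_2<0$,
\[
\beta=\sqrt{-\tfrac12(s_1+s_2)}\begin{bmatrix}0&1\\1&0\end{bmatrix}+O(T^{-1/4}),\qquad \ln\tau=-\tfrac16|s_1+s_2|^3+O(T^{3/2}).
\]
In both families all entries of $C$ may be nonzero, and yet only the entries of $\beta$ selected by $w$ grow.
\end{example}

\begin{thebibliography}{99}
\bibitem{BeC} R. Beals, R. R. Coifman, Scattering and inverse scattering for first order systems, \emph{Comm. Pure Appl. Math.} 37 (1984), 39--90.
\bibitem{BC} M. Bertola, M. Cafasso, Fredholm determinants and pole-free solutions to the noncommutative Painlev\'e II equation, \emph{Comm. Math. Phys.} 309 (2012), 793--833; arXiv:1101.3997.
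\bibitem{BCI} A. Bogatskiy, T. Claeys, A. Its, Hankel determinant and orthogonal polynomials for a Gaussian weight with a discontinuity at the edge, \emph{Comm. Math. Phys.} 347 (2016), 127--162.
\bibitem{CC} C. Charlier, T. Claeys, Large gap asymptotics for Airy kernel determinants with discontinuities, arXiv:1812.01964.
\bibitem{DZ1} P. Deift, X. Zhou, A steepest descent method for oscillatory Riemann--Hilbert problems. Asymptotics for the MKdV equation, \emph{Ann. of Math.} 137 (1993), 295--368.
\bibitem{DZ2} P. Deift, X. Zhou, Asymptotics for the Painlev\'e II equation, \emph{Comm. Pure Appl. Math.} 48 (1995), 277--337.
\bibitem{DXZ} J.-H. Du, S.-X. Xu, Y.-Q. Zhao, Asymptotics of Fredholm determinant solutions of the noncommutative Painlev\'e II equation, arXiv:2505.16830.
\bibitem{FIKN} A. S. Fokas, A. R. Its, A. A. Kapaev, V. Yu. Novokshenov, \emph{Painlev\'e Transcendents: The Riemann--Hilbert Approach}, AMS, 2006.
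\bibitem{HM} S. P. Hastings, J. B. McLeod, A boundary value problem associated with the second Painlev\'e transcendent and the Korteweg--de Vries equation, \emph{Arch. Rational Mech. Anal.} 73 (1980), 31--51.
\bibitem{Its} A. R. Its, Asymptotics of solutions of the nonlinear Schr\"odinger equation and isomonodromic deformations of systems of linear differential equations, \emph{Soviet Math. Dokl.} 24 (1981), 452--456.
\bibitem{LYZ} J. Liu, L. Yao, L. Zhang, Asymptotics for the noncommutative Painlev\'e II equation, arXiv:2507.09472.
\bibitem{DLMF} \emph{NIST Digital Library of Mathematical Functions}, Chapters 9 and 12.
\bibitem{RR} V. Retakh, V. Rubtsov, Noncommutative Toda chains, Hankel quasideterminants and Painlev\'e II equation, \emph{J. Phys. A} 43 (2010), 505204.
\bibitem{SA} H. Segur, M. J. Ablowitz, Asymptotic solutions of nonlinear evolution equations and a Painlev\'e transcendent, \emph{Physica D} 3 (1981), 165--184.
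\bibitem{Sin} N. A. Sinitsyn, Multivariable Painlev\'e-II equation: connection formulas for arbitrary system size, arXiv:2609.14996.
\bibitem{Tar} S. Tarricone, A fully noncommutative Painlev\'e II hierarchy: Lax pair and solutions related to Fredholm determinants, \emph{SIGMA} 17 (2021), 002.
\bibitem{Zhou} X. Zhou, The Riemann--Hilbert problem and inverse scattering, \emph{SIAM J. Math. Anal.} 20 (1989), 966--986.
\end{thebibliography}
\end{document}
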